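\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sot}{\mathsf{S}^1_2}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\Log}{\mathit{Log}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\comp}{\mathit{comp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf On the Consistency of Circuit Lower Bounds\\ for $\NEXP$: A Direct Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
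\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Atserias, Buss and
M\"uller that $\V^0_2$ is consistent with $\NEXP\not\subseteq\Ppoly$. It covers
both of their formalizations and their universal machine. We build a model in
which this machine accepts certain inputs $z(x)$ precisely when $2^x$ does not
exist, a distinction that no circuit can draw. The proof uses neither formally
verified model-checkers nor propositional proof systems, and it quotes no lower
bound. Its only combinatorial ingredient is one counting lemma, proved in full.
\end{abstract}

\section{Introduction}

A theory of bounded arithmetic allows induction only for properties from a given
complexity class. Buss' theory $\T_2$ allows it for the polynomial
hierarchy~\cite{Buss}. The theory $\V^0_2$ extends $\T_2$ conservatively by
variables for bounded sets, which can code objects of exponential size such as
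computations of $\NEXP$-machines. Much of known complexity theory can be developed
in these theories. It is therefore of interest to find models of them in which open
conjectures hold, a task emphasized by Kraj\'i\v{c}ek~\cite{Kra95}.

\subsection{Previous consistency results}

Witnessing theorems have given conditional consistency results for
$\NP\not\subseteq\Ppoly$~\cite{CK} and unconditional ones for lower bounds of fixed
polynomial size (e.g.,~\cite{BKO}). The first unconditional result for a
superpolynomial bound is due to Atserias, Buss and M\"uller~\cite{ABM}, who proved
$\V^0_2$ consistent with $\NEXP\not\subseteq\Ppoly$.

Their proof has three parts. First, $\V^0_2$ does not prove the pigeonhole
principle. This is imported from the lower bounds for bounded-depth Frege
proofs~\cite{Ajt94,KPW,PBI}. Second, circuits deciding at which sizes the principle
fails would allow a proof of it by induction. The third and longest part passes from
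the pigeonhole formula to a universal machine. It constructs model-checkers and
verifies in the theory $\Sot(\alpha)$ their resource bounds and both directions of
their correctness.

Thapen~\cite{Tha25} gave a concise treatment of the second part and strengthened
both the theory and the conjecture. He represents $\NEXP$ by formulas and also
imports the Frege lower bound. Recently, Atserias and M\"uller~\cite{AM26} proved the
weaker theory $\Sot$ consistent with $\EXP\not\subseteq\Ppoly$, again with the help
of formally verified machines.

\subsection{A new proof}

Let $M_0$ be the universal $\NEXP$-machine of~\cite{ABM}, which we recall in
Section~\ref{sec:universal}. Let $\acc(R,z)$ say that the set $R$ is an accepting
computation of $M_0$ on $z$. We write $n\in\Log$ if $2^n$ exists, and $\exists_2$,
$\forall_2$ for set quantifiers. For a circuit $D$ with two arguments, $D_z(\cdot)$
is the set of all $u$ with $D(z,u)=1$.

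\begin{definition}[\cite{ABM}]
For $c\in\N$ let
\begin{align*}
\alpha^c_{M_0}:={}&\forall n{\in}\Log_{>1}\ \exists C{\le}2^{n^c}\ \forall z{<}2^n\
 \big(C(z){=}1\leftrightarrow\exists_2R\ \acc(R,z)\big),\\
\beta^c_{M_0}:={}&\forall n{\in}\Log_{>1}\ \exists C{<}2^{n^c}\ \exists D{<}2^{n^c}\
 \forall z{<}2^n\ \forall_2R\\
&\quad\big(C(z){=}0\to\neg\acc(R,z)\big)\wedge\big(C(z){=}1\to\acc(D_z(\cdot),z)\big).
\end{align*}
\end{definition}

The negations of either family express $\NEXP\not\subseteq\Ppoly$. For the second
family this rests on the Easy Witness Lemma~\cite{IKW}, which plays no role below. We
reprove the main result of~\cite{ABM}:

\begin{theorem}\label{thm:main}
The theories $\V^0_2+\{\neg\alpha^c_{M_0}\mid c\in\N\}$ and
$\V^0_2+\{\neg\beta^c_{M_0}\mid c\in\N\}$ are consistent.
\end{theorem}

One model serves for both:

\begin{theorem}\label{thm:cut}
There are a model $(M,\X)$ of $\V^0_2$, a number $a\in M$ outside $\Log$, and a term
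$z(x)$ such that $M$ is an initial segment of a model of true arithmetic and
\[
(M,\X)\models\forall x{\le}a\ \big(\exists_2R\ \acc(R,z(x))\leftrightarrow x\notin\Log\big).
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once, because a circuit for $M_0$ would define a
proper cut in a model of true arithmetic.

\subsection{Replacing provability by truth}

Our model contains a perfect matching $G$ on an odd number of points, and its sets
are those computed from $G$ by shallow decision trees. Two observations make the
proof short.

First, a shallow tree cannot tell a set of the model from a genuine finite set. So
any property that is decided by such a tree and is \emph{true} of finite sets holds
in the model, whether or not a weak theory proves it. This turns $G$ into an
accepting computation of $M_0$ with no formal verification.

Second, we can arrange that $2x+1$ points have a perfect matching for \emph{every}
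$x\le a$ outside $\Log$. For $x\in\Log$ the relevant computations are short enough to
be genuine, so they reject. Hence we never need to recover a matching from a
computation, and the induction on the combinatorial principle disappears as well.

The tools used to obtain $G$ are known. Forcing with partial matchings goes back to
Ajtai~\cite{Ajt94,Ajt90}; see~\cite{AM15} for a general account. Models whose sets
are given by shallow trees appear in~\cite{Kra11}, and reductions by such trees
in~\cite{BCEIP}. Lemma~\ref{lem:switch} is a crude form of the switching lemmas
of~\cite{KPW,PBI}, and we prove it by Razborov's encoding method~\cite{Raz}, as
presented in~\cite{Beame,Tha22}. The idea of playing a failed counting principle
against small circuits is that of~\cite{ABM}. From that paper we use only
definitions.

\section{A model of $\V^0_2$}

\subsection{Preliminaries: bounded arithmetic}

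\paragraph{The theory.}
Terms are built from $0,1,+,\cdot,\lfloor x/2\rfloor,|x|$ and $x\#y=2^{|x|\cdot|y|}$.
They are monotone, and the length of a term is polynomially bounded in the lengths of
its arguments. Tuples $\langle x_1,\dots,x_k\rangle$ are given by terms. A
$\Sigma^{1,b}_0$-formula has only bounded number quantifiers and may contain atoms
$t\in Y$ with free set variables $Y$. The axioms of $\V^0_2$ are a list
$\mathsf{BASIC}$ of true universal sentences about numbers, extensionality and
boundedness of sets, and induction and bounded comprehension for
$\Sigma^{1,b}_0$-formulas. A polynomial-time predicate with oracle $Y$ is expressed
by the $\Sigma^{1,b}_0$-formula stating that its algorithm has an accepting run whose
oracle answers agree with $Y$.

\paragraph{The numbers.}
Fix a countable model $K$ of true arithmetic and a nonstandard $a\in K$. An object is
\emph{coded} if it is a finite object in the sense of $K$. Every true statement about
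finite objects holds in $K$ for coded ones.

Call $x\in K$ \emph{small} if $x\le t(|a|)$ for some term $t$. The small numbers form
an initial segment closed under terms. The number $a$ is not small, since for each
$t$ we have $t(|x|)<x$ for all large $x\in\N$. Put
\[
M:=\{x\in K\mid |x|\text{ is small}\}.
\]
Then $M$ is an initial segment of $K$ that is closed under terms and contains $a$. Its
$\Log$ consists precisely of the small numbers.

\subsection{A counting lemma}

This subsection is finite combinatorics. A \emph{matching} on a finite set of points
is a set of disjoint unordered pairs, called edges. The two endpoints of an edge are
\emph{mates}, and a point on no edge is \emph{free}. A matching is \emph{perfect} if
it has no free points. Two matchings are \emph{compatible} if their union is a
matching.

Let $L$ be a list of matchings and $\rho$ a matching. The following \emph{search}
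$S(L,\rho)$ decides whether an unknown matching extending $\rho$ contains a member of
$L$, by asking for the mates of points. It maintains a matching $\pi$, initially
$\rho$.
\begin{quote}
If no member of $L$ is compatible with $\pi$, output $0$. Otherwise let $\tau$ be the
first compatible member. If $\tau\subseteq\pi$, output $1$. Otherwise play a
\emph{round}: ask for the mates of all endpoints of edges in $\tau\setminus\pi$, and
add the resulting edges to $\pi$. Then repeat.
\end{quote}
The search is aborted, with output $0$, if an answer does not leave $\pi$ a matching.

\begin{lemma}\label{lem:switch}
Let $\rho_0$ be a matching with $\ell$ free points. Let $j,m\ge1$, with $\ell-m$ even
and $9m^5\le\ell$. Suppose that every member of $L$ has at most $m$ edges. Call
$\rho$ \emph{bad} if $S(L,\rho)$ completes $j$ rounds for some answers. Then, among
the matchings $\rho\supseteq\rho_0$ with $m$ free points, the fraction of bad ones is
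less than $2^{-j}$.
\end{lemma}

\begin{proof}
Let $E_k$ be the set of extensions of $\rho_0$ with $k$ free points. Counting the
inclusions between members of $E_k$ and of $E_{k-2}$ gives
$|E_k|\cdot k(k-1)=|E_{k-2}|\cdot(\ell-k+2)$. For $k\le m$ we have
$k(k-1)/(\ell-k+2)\le m^2/(8m^5)$, so
\begin{equation}\label{eq:ratio}
|E_{m-2s}|\le(8m^3)^{-s}\,|E_m|.
\end{equation}

Let $\rho\in E_m$ be bad, and fix $j$ completed rounds. Say round $i$ uses
$\tau_i\in L$ and extends $\pi_{i-1}$ to $\pi_i$, where $\pi_0=\rho$. Put
$\sigma_i:=\tau_i\setminus\pi_{i-1}$. This set is not empty, and the endpoints of its
edges are free in $\pi_{i-1}$ but not in $\pi_i$. Hence
\[
\rho_i:=\pi_{i-1}\cup\sigma_i\cup\dots\cup\sigma_j\qquad(1\le i\le j)
\]
is a matching, and $\rho_1\in E_{m-2s}$ for $s:=|\sigma_1|+\dots+|\sigma_j|\ge j$. We
note two facts.
\begin{enumerate}[label=(\roman*)]\itemsep=0pt
\item $\tau_i$ is the first member of $L$ compatible with $\rho_i$. Indeed,
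$\tau_i\subseteq\rho_i$, and earlier members are incompatible with
$\pi_{i-1}\subseteq\rho_i$.
\item Every point given as an answer in round $i$ is free in
$\rho_i\setminus\sigma_i$. Indeed, it is free in $\pi_{i-1}$, and as it is not free
in $\pi_i$, it lies on no edge of $\sigma_{i+1},\dots,\sigma_j$.
\end{enumerate}

Describe $\rho$ by $\rho_1$ and one record for each of the $s$ edges of
$\sigma_1,\dots,\sigma_j$, in this order. The record of an edge of $\sigma_i$ gives
its position in $\tau_i$, a bit telling whether it is the last edge of $\sigma_i$,
and the answers for its two endpoints. By (ii) we can name each answer by its rank
among the free points of $\rho_i\setminus\sigma_i$. There are at most $m$ of these,
since $\rho\subseteq\rho_i\setminus\sigma_i$. So there are at most $2m^3$ possible
records.

The description determines $\rho$. Given $\rho_i$, we find $\tau_i$ by (i). The next
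records then give $\sigma_i$ and the answers of round $i$. Replacing $\sigma_i$ in
$\rho_i$ by the edges so answered yields $\rho_{i+1}$. In the end we know every
$\sigma_i$, and $\rho=\rho_1\setminus(\sigma_1\cup\dots\cup\sigma_j)$.
By~\eqref{eq:ratio}, the number of bad $\rho$ is therefore at most
\[
\sum_{s\ge j}(2m^3)^s\,|E_{m-2s}|\ \le\ |E_m|\sum_{s\ge j}4^{-s}\ <\ 2^{-j}\,|E_m|.\qedhere
\]
\end{proof}

\subsection{A generic matching}

From now on the \emph{points} are $0,\dots,2a$. A \emph{shallow tree} is a coded
decision tree of small depth. Its queries ask either for mates of points or for
membership of numbers in a set. A matching or set, not necessarily coded,
\emph{follows} a branch if it gives all the answers on that branch. It follows at
most one branch, and if it does, the label of the leaf is the \emph{output} on it. A
coded sequence of shallow trees has a deepest member, so its depths have a common
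small bound.

Given a matching $G$, call a set \emph{local} if it has the form
\[
\{u<b\mid T_u\text{ outputs $1$ on }G\}
\]
for some $b\in M$ and some coded sequence $(T_u)_{u<b}$ of shallow trees that query
mates.

\begin{lemma}\label{lem:generic}
There is a perfect matching $G$ of the points with the following properties.
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item $G$ follows a branch of every shallow tree that queries mates.
\item Let $b\in M$, let $w$ be small, and let $(L_u)_{u<b}$ be a coded sequence of
lists of matchings with at most $w$ edges each. Then
$\{u<b\mid G\text{ contains a member of }L_u\}$ is local.
\item For every $x\le a$ that is not small, $G$ contains a coded matching with
exactly $2x+1$ free points.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{condition} is a coded matching whose number of free points is not small. This
number is always odd. The empty matching is a condition. As $K$ is countable, (a)--(c)
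have countably many instances. We show that, for each instance, any condition
$\rho_0$ extends to a condition $\rho$ such that the instance holds for all matchings
$G\supseteq\rho$. We then treat the instances in turn and let $G$ be the union of the
resulting chain. It is perfect by (a), applied to trees of depth one. Let $\rho_0$
have $\ell$ free points.

For (a), walk down the tree inside $K$. If the queried point has a mate, answer with
it. Otherwise first match it to another free point. This uses up only a small number
of free points, so we reach a leaf with a condition.

For (b), let $m$ be the largest odd number with $9m^5\le\ell$. It is not small,
because $\ell<9(m+2)^5$. In particular $w\le m$. Apply Lemma~\ref{lem:switch} in $K$
with $j:=|b|+1$. As $b<2^j$, some $\rho\supseteq\rho_0$ with $m$ free points is bad
for none of the lists $L_u$. The searches $S(L_u,\rho)$ then form a coded sequence of
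trees of depth at most $2wj$, which is small. If $G\supseteq\rho$, then along the
branch that $G$ follows we always have $\pi\subseteq G$. So the search is not
aborted, and it outputs $1$ exactly if $G$ contains a member of $L_u$.

For (c), if $\ell>2x+1$, add edges until $2x+1$ points are free. Otherwise keep
$\rho_0$; deleting suitable edges from it gives the required matching.
\end{proof}

\subsection{The sets of the model}

Fix such a $G$, and let $\X$ be the family of local sets. It contains every coded set
that is bounded in $M$. The next lemma is what lets us use true facts in place of
provable ones.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $Y$ be local, and consider shallow trees that query membership.
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item In every such tree, $Y$ follows a branch that is also followed by some coded
set.
\item If $b\in M$ and $(T_u)_{u<b}$ is a coded sequence of such trees, then
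$\{u<b\mid T_u\text{ outputs $1$ on }Y\}$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each query ``$v\in Y$?'' by the tree for $v$ in the definition of $Y$, or by
the answer ``no'' if $v$ exceeds the bound of $Y$. Depths multiply, so we obtain a
shallow tree that queries mates, and $G$ follows one of its branches. From this
branch $K$ reads off a branch of the original tree that $Y$ follows, with the same
output. This gives (b). For (a), take the coded set of the queries answered ``yes''
on that branch.
\end{proof}

In particular, if a shallow tree outputs $1$ on all coded sets, then it outputs $1$
on all local sets. For arguments from $M$, a polynomial-time predicate with oracle
$Y$ is decided by a shallow tree, namely the tree of its algorithm. The runs along
its branches lie in $M$, so the output on $Y\in\X$ is the truth value of the
predicate in $(M,\X)$.

\begin{lemma}\label{lem:model}
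$(M,\X)$ is a model of $\V^0_2$.
\end{lemma}

\begin{proof}
$\mathsf{BASIC}$ is inherited from $K$, and extensionality and boundedness are clear.

For comprehension, let $\varphi(\bar x)$ be a $\Sigma^{1,b}_0$-formula with
parameters. We show by induction on $\varphi$ that, for each $b\in M$, the tuples
$\bar x<b$ satisfying $\varphi$ form a local set. Atomic formulas are immediate, and
for connectives we run one tree after the other. Let
$\varphi=\exists y{\le}t(\bar x)\,\psi(\bar x,y)$. The induction hypothesis gives
trees $T_{\bar x,y}$ for $\psi$. For each branch with output $1$ in a tree
$T_{\bar x,y}$ with $y\le t(\bar x)$, collect the edges given by its answers. If they
form a matching, put it on the list $L_{\bar x}$. Now $G$ follows a branch exactly if
it contains these edges. So $\varphi(\bar x)$ holds exactly if $G$ contains a member
of $L_{\bar x}$, and Lemma~\ref{lem:generic}(b) applies.

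By comprehension it suffices to prove induction for sets. Let $Y$ be local with
$0\in Y$ and $b\notin Y$, where $b\in M$. Binary search between $0$ and $b$ is a
shallow tree. On every coded set that contains $0$ but not $b$, its queries exhibit a
member $u<b$ whose successor is not a member. By Lemma~\ref{lem:transfer}(a) they do
so on $Y$ as well.
\end{proof}

\section{Checkers without formal verification}

\subsection{Preliminaries: machines}

\paragraph{Coding computations.}
As in \cite[Section~3.1]{ABM}, a time-$t$ computation is a matrix whose rows
$0,\dots,t$ are configurations, with halting configurations repeated. One entry of a
row holds the state. Each other entry describes one cell position, giving the symbols
there and, for each head, the side on which it stands. The matrix is coded bit by bit
as a set.

Let $\comp(R,P,x,t)$ be the formula saying that $R$ is an accepting time-$t$
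computation of the machine $P$ on $x$. It consists of a bounded universal quantifier
followed by a polynomial-time predicate with oracle $R$. We call the instances of
this quantifier its \emph{clauses}. Each clause checks a part of one of the following
assertions: row $0$ is the start configuration; row $j+1$ is a successor of row $j$,
for one particular $j$; row $t$ is accepting. Thus a matrix of configurations that
satisfies the assertion satisfies the clause.

\paragraph{Checkers.}
Let $\varphi(Y,x)=\forall y{\le}t(x)\ \theta(Y,x,y)$, where $t$ is a term and $\theta$
is a polynomial-time predicate with oracle $Y$. There is an obvious non-deterministic
machine for $\exists_2Y\varphi(Y,x)$. It writes a string $Y$, long enough to cover
all queries, on a \emph{guess tape}. Then it deterministically runs the \emph{tests}
$\theta(Y,x,y)$ for $y=0,\dots,t(x)$ in turn, and accepts if all succeed. We let it
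run each test for a fixed number of steps and clean its work tapes afterwards. The
following definition records what this achieves. It concerns the standard model only.

\begin{definition}\label{def:checker}
A \emph{checker} for $\varphi$ is a machine $P$ for $\exists_2Y\varphi(Y,x)$, with
time and space bounded by a term $r(x)$, that has the following property. For every
$x$, with $t=t(x)$, there are times $j_0<\dots<j_{t+1}\le r(x)$ and configurations
$c_0,\dots,c_{t+1}$ in which the content of the guess tape is left open. Writing
$c_y[Y]$ for $c_y$ with $Y$ on the guess tape, we have for all $Y$:
\begin{enumerate}[label=(C\arabic*),leftmargin=*]\itemsep=0pt
\item A run of $P$ that guesses $Y$ reaches $c_0[Y]$ at time $j_0$. Up to then, each
cell of the guess tape depends at most on its own bit of $Y$, and nothing else
depends on $Y$.
\item In the $j_{y+1}-j_y$ steps starting from $c_y[Y]$, the machine is
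deterministic, stays within space $r(x)$, does not change the guess tape, and looks
up only polynomially many (in $|x|$) of its cells. The head may pass over other
cells, ignoring their bits. If $\theta(Y,x,y)$ holds, these steps end in
$c_{y+1}[Y]$.
\item $c_{t+1}$ is accepting.
\end{enumerate}
\end{definition}

The machine just described is a checker. For $0<y\le t$, take $c_y$ to be the
configuration with loop counter $y$, clean work tapes, and no failure recorded. Note
that (C2) is a property of the loop body, and holds whether or not any actual run
reaches $c_y[Y]$.

\subsection{Checkers in the model}

Say that a checker $P$ with bound $r$ \emph{accepts $x$ in $(M,\X)$} if
$\exists_2R\ \comp(R,P,x,r(x))$ holds there.

\begin{lemma}\label{lem:checker}
Let $P$ be a checker for $\varphi$ and let $x\in M$.
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item If $(M,\X)\models\exists_2Y\varphi(Y,x)$, then $P$ accepts $x$ in $(M,\X)$.
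\item If $x$ is small and $P$ accepts $x$ in $(M,\X)$, then $P$ accepts $x$ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we first argue in $K$. For a coded set $Z$, let $R(Z)$ be the matrix that
runs each test as if all earlier ones had succeeded:
\begin{itemize}\itemsep=0pt
\item the rows before $j_0$ are those of the run that guesses $Z$;
\item for $j_y\le j<j_{y+1}$, row $j$ is the configuration reached from $c_y[Z]$ in
$j-j_y$ steps;
\item the rows from $j_{t+1}$ to $r(x)$ equal $c_{t+1}[Z]$.
\end{itemize}
By (C1) and (C2), each bit of $R(Z)$ is computed by a shallow tree that queries $Z$.
The tree asks for the cells looked up so far in the current test, and for the cell
that the bit describes.

The first row of $R(Z)$ is the start configuration and the last row is accepting.
Every other row is a successor of the previous one, except possibly row $j_{y+1}$
when $\theta(Z,x,y)$ fails. Hence for each clause $\kappa$ of
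$\comp(\cdot,P,x,r(x))$ there is $y\le t(x)$ such that
\begin{equation}\label{eq:clause}
\theta(Z,x,y)\to\kappa(R(Z))
\end{equation}
holds for all coded $Z$. Moreover, \eqref{eq:clause} is decided by a shallow tree
that queries $Z$, since $\kappa$ reads only a small number of bits of $R(Z)$.

Now let $Y\in\X$ satisfy $\varphi(Y,x)$. Applying the trees for the bits to $Y$
defines a set $R(Y)$, which is local by Lemma~\ref{lem:transfer}(b). By
Lemma~\ref{lem:transfer}(a), the implication~\eqref{eq:clause} holds for $Z=Y$. As
$Y$ passes every test, $R(Y)$ satisfies every clause.

For (b), let $R\in\X$ satisfy $\comp(R,P,x,r(x))$. This bounded formula inspects $R$
only below some term in $x$, which is a small number. The tree that asks for all
these bits is shallow, so by Lemma~\ref{lem:transfer}(a) some coded set agrees with
$R$ on them. That set satisfies the same formula in $K$.
\end{proof}

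\section{Consistency for $\NEXP$}

\subsection{A universal machine}\label{sec:universal}

On input $z=\langle N,x,t\rangle$, the machine $M_0$ guesses a set $R$ and tests the
clauses of $\comp(R,N,x,t)$. So it decides the $\NEXP$-complete problem whether the
non-deterministic machine $N$ accepts $x$ within $t$ steps. The formula $\acc(R,z)$
is $\comp(R,M_0,z,r_0(z))$, where the term $r_0$ bounds the time and space of $M_0$.
Our proof works whenever $M_0$ is a checker for $\comp(R,N,x,t)$, regarded as a
formula in $R$ and $z$.

The implementation fixed in \cite[Section~4.1]{ABM} is such a checker by its design.
Its inner part, described in Section~3.2 there, loops over the tests. It spends the
same polynomial number of steps on each, restores its work tapes, and records failure
in a flag. Its outer part, described in Section~3.4 there, writes the guess and then
simulates the inner part. For each inner step it makes a sweep of fixed length over
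the guess tape and looks up one cell. Thus (C1)--(C3) hold, where $c_0$ is the
configuration after the guess and the later $c_y$ are the configurations between
tests and at the end, with the flag showing no failure.\footnote{If the last oracle
answer is left in the finite control, then $c_y[Y]$ depends on one more bit of $Y$.
This adds one query to the trees in Lemma~\ref{lem:checker}.}

\subsection{Consistency}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We take $(M,\X)$ from Lemma~\ref{lem:model}. Read a set $Y$ as a table of numbers
$f(0),\dots,f(2x)$, each given by $|2x|$ bits, and let
\[
\mu(Y,x):=\ \forall y{\le}2x\ \big(f(y)\le2x\wedge f(y)\ne y\wedge f(f(y))=y\big).
\]
This says that $f$ is a perfect matching of $2x+1$ points. Let $N$ be a checker for
$\mu$ with bound $r(x)$, and put $z(x):=\langle N,x,r(x)\rangle$.

Suppose $x$ is small. Then $z(x)$ is small too. In the standard model $\mu$ is always
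false, so $N$ accepts nothing and $M_0$ accepts no input of the form $z(x)$. The same
then holds in $K$. By Lemma~\ref{lem:checker}(b), $M_0$ does not accept $z(x)$ in
$(M,\X)$.

Suppose $x\le a$ is not small. By Lemma~\ref{lem:generic}(c), $G$ contains a coded
matching with $2x+1$ free points. Being perfect, $G$ matches these points among
themselves. Number them $0,\dots,2x$ in $K$, and let $Y$ be the table of the
resulting matching. Each bit of $Y$ is found by one query to $G$, so $Y$ is local,
and $\mu(Y,x)$ holds in $(M,\X)$. Lemma~\ref{lem:checker}(a), applied to $N$, gives
$R\in\X$ with $\comp(R,N,x,r(x))$. This is the formula that $M_0$ checks on input
$z(x)$. So Lemma~\ref{lem:checker}(a), applied to $M_0$, shows that $M_0$ accepts
$z(x)$ in $(M,\X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the model of Theorem~\ref{thm:cut} falsifies every $\alpha^c_{M_0}$ and
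every $\beta^c_{M_0}$. Let $n:=|z(a)|$. Then $n\in\Log_{>1}$, and $z(x)<2^n$ for all
$x\le a$. If a circuit $C\in M$ witnessed $\alpha^c_{M_0}$ for this $n$, then
\[
\{x\le a\mid C(z(x))=0\}
\]
would be the set of small numbers. This set would be definable in $K$, contain $0$,
be closed under successor, and omit $a$. That contradicts induction in $K$.

If $C,D$ witnessed $\beta^c_{M_0}$ for $n$, then $C$ would witness $\alpha^c_{M_0}$
for $n$, since each set $D_z(\cdot)$ belongs to $\X$ by comprehension. So
$\beta^c_{M_0}$ fails too.
\end{proof}

\begin{remark}
The result does not hinge on how the universal machine is implemented. The proof of
Theorem~\ref{thm:cut} also shows that $N$ accepts $x\le a$ in $(M,\X)$ exactly if $x$
is not small. So Theorem~\ref{thm:main} holds as well for every machine, checker or
not, that $\V^0_2$-provably accepts $z(x)$ if and only if $N$ accepts $x$.
\end{remark}

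\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Ajt90} M.~Ajtai. Parity and the pigeonhole principle. In \emph{Feasible
Mathematics}, pages 1--24. Birkh\"auser, 1990.

\bibitem{Ajt94} M.~Ajtai. The complexity of the pigeonhole principle.
\emph{Combinatorica} 14(4):417--433, 1994.

\bibitem{ABM} A.~Atserias, S.~Buss and M.~M\"uller. On the consistency of circuit
lower bounds for non-deterministic time. \emph{Journal of Mathematical Logic}, 2024.
arXiv:2303.01016.

\bibitem{AM15} A.~Atserias and M.~M\"uller. Partially definable forcing and bounded
arithmetic. \emph{Archive for Mathematical Logic} 54:1--33, 2015.

\bibitem{AM26} A.~Atserias and M.~M\"uller. From G\"odel incompleteness to the
consistency of circuit lower bounds. arXiv:2604.25251, 2026.

\bibitem{Beame} P.~Beame. A switching lemma primer. Technical Report
UW-CSE-95-07-01, University of Washington, 1994.

\bibitem{BCEIP} P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo and T.~Pitassi. The
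relative complexity of NP search problems. \emph{Journal of Computer and System
Sciences} 57(1):3--19, 1998.

\bibitem{Buss} S.~Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{BKO} J.~Byd\v{z}ovsk\'y, J.~Kraj\'i\v{c}ek and I.~C.~Oliveira. Consistency
of circuit lower bounds with bounded theories. \emph{Logical Methods in Computer
Science} 16(2), 2020.

\bibitem{CK} S.~Cook and J.~Kraj\'i\v{c}ek. Consequences of the provability of
$\NP\subseteq\Ppoly$. \emph{Journal of Symbolic Logic} 72(4):1353--1371, 2007.

\bibitem{IKW} R.~Impagliazzo, V.~Kabanets and A.~Wigderson. In search of an easy
witness: exponential time vs.\ probabilistic polynomial time. \emph{Journal of
Computer and System Sciences} 65(4):672--694, 2002.

\bibitem{Kra95} J.~Kraj\'i\v{c}ek. \emph{Bounded Arithmetic, Propositional Logic, and
Complexity Theory}. Cambridge University Press, 1995.

\bibitem{Kra11} J.~Kraj\'i\v{c}ek. \emph{Forcing with Random Variables and Proof
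Complexity}. Cambridge University Press, 2011.

\bibitem{KPW} J.~Kraj\'i\v{c}ek, P.~Pudl\'ak and A.~Woods. An exponential lower bound
to the size of bounded depth Frege proofs of the pigeonhole principle. \emph{Random
Structures and Algorithms} 7(1):15--39, 1995.

\bibitem{PBI} T.~Pitassi, P.~Beame and R.~Impagliazzo. Exponential lower bounds for
the pigeonhole principle. \emph{Computational Complexity} 3(2):97--140, 1993.

\bibitem{Raz} A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity.
In \emph{Feasible Mathematics II}, pages 344--386. Birkh\"auser, 1995.

\bibitem{Tha22} N.~Thapen. Notes on switching lemmas. 2009. arXiv:2202.05651.

\bibitem{Tha25} N.~Thapen. On the consistency of stronger lower bounds for NEXP.
\emph{Logical Methods in Computer Science} 21(4), 2025. arXiv:2504.03320.

\end{thebibliography}

\end{document}
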